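# High-dimensional Location Estimation via a Local Subgaussian Bound on the Score

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Lee and Price showed that the translation of a known distribution on $\mathbb R^d$ can be estimated from finitely many samples with error governed by the smoothed Fisher information. We give a short proof of their theorem, for the same algorithm and the same sample size. The original proof bounds every moment of the shifted score by pointwise comparisons of densities. We instead bound its moment generating function with one application of Hölder's inequality. The argument also improves the constant in the deviation term from $4$ to the Gaussian value $\sqrt2$.

## 1 Introduction

Let $f$ be a known distribution on $\mathbb R^d$. In location estimation, we observe $n$ independent samples from its translate by an unknown vector $\lambda$, and must recover $\lambda$. For a fixed regular $f$, the error of the maximum likelihood estimate (MLE) is asymptotically $\mathcal N(0,\mathcal I^{-1}/n)$, where $\mathcal I$ is the Fisher information matrix. A vector with exactly this law has norm at most

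$$\sqrt{\frac{\operatorname{Tr}(\mathcal I^{-1})}{n}}+\sqrt{\frac{2\|\mathcal I^{-1}\|\log\frac1\delta}{n}}\tag{1}$$

with probability $1-\delta$. No such guarantee holds uniformly over $f$ at a given $n$, because $\mathcal I$ can be inflated by features too fine for $n$ samples to detect.

**Smoothed Fisher information.** The remedy of Gupta, Lee, Price and Valiant (2022) is to convolve $f$ with a Gaussian $\mathcal N(0,R)$ and use the Fisher information $\mathcal I_R$ of the result. Gupta, Lee and Price (2023a), henceforth GLP, carried this out in high dimensions. Their main theorem (Theorem B.16, stated informally as Theorems 1.2 and 4.1) nearly attains (1) with $\mathcal I_R$ in place of $\mathcal I$.

**Our results.** We reprove that theorem in a slightly stronger form. For the Euclidean norm it reads as follows.

**Theorem 1.1** (Euclidean case of Theorem 3.1). *Let $f$ have covariance $\Sigma$, let $R=r^2I_d$ with $0<r^2\le\|\Sigma\|$, and let $0<\eta,\delta<1$. For an absolute constant $C'$, suppose*

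$$n\ge \frac{C'}{\eta^4}\left(\frac{\|\Sigma\|}{r^2}\right)^2\left(\log\frac4\delta+d_{\rm eff}(\mathcal I_R^{-1})+\frac{d_{\rm eff}(\Sigma)^2}{d_{\rm eff}(\mathcal I_R^{-1})}\right).$$

*Then with probability at least $1-\delta$, the GLP estimator satisfies*

$$\|\hat\lambda-\lambda\|\le(1+\eta)\left(\sqrt{\frac{\operatorname{Tr}(\mathcal I_R^{-1})}{n}}+\sqrt{\frac{2\|\mathcal I_R^{-1}\|\log\frac4\delta}{n}}\right).$$

The proof has two lemmas. Lemma A.1 controls the mean and the moment generating function (MGF) of the shifted score. It replaces twelve lemmas and corollaries of GLP (B.1–B.12), and contains the new step. Lemma 4.1 converts a local MGF bound into a tail bound for the norm, by a known method. We prove both in full. The only result we import is the guarantee of the off-the-shelf mean estimator that the algorithm calls, which GLP import as well.

### 1.1 Notation

We write $f_R=f*\mathcal N(0,R)$, with score $s_R=\nabla\log f_R$ and Fisher information $\mathcal I_R=\mathbb E_{X\sim f_R}[s_R(X)s_R(X)^\top]$. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. For $A\succeq0$, put $\|x\|_A=\sqrt{x^\top Ax}$ and, when $A\neq 0$, $d_{\rm eff}(A)=\operatorname{Tr}(A)/\|A\|$.

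## 2 Related work

The asymptotic theory, including estimators that take one Newton step, is covered by van der Vaart (1998). The smoothed finite-sample theory began in one dimension (Gupta et al., 2022). It was later extended to unknown symmetric distributions, again in one dimension, using a clipped score (Gupta, Lee and Price, 2023b). Compton and Valiant (2025) and Wang and Gao (2026) study finite-sample location estimation against other instance-dependent benchmarks. To our knowledge, GLP give the only previous proof of the high-dimensional theorem.

From GLP we take the algorithm, the division of the error into bias and fluctuation, and the Cauchy–Schwarz argument for the bias. Like them, we write the score as a conditional expectation of the noise (Tweedie's formula; see Efron, 2011) and express a shift through the Gaussian likelihood ratio.

Hsu, Kakade and Zhang (2012) bounded the norm of a subgaussian vector by averaging its MGF over a Gaussian direction. Spokoiny (2013) treated vectors whose MGF is controlled only on a ball, by truncating the average. Our proof of Lemma 4.1 is the PAC-Bayesian argument of Catoni and Giulini (2017), with the symmetric truncation used by Zhivotovskiy (2021). A closely related shift of a truncated Gaussian integral appears in Spokoiny (2024, Section B.7). We claim no novelty for this step.

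## 3 High-dimensional location estimation

The estimator is Algorithm 4 of GLP, with their local step (Algorithm 3) written out.

> **Algorithm 1 (Global MLE).** Input: $f$, samples $x_1,\dots,x_n$, smoothing $R$, and parameters $\delta,\gamma$.
>
> 1. Apply the estimator of Fact 3.2, with failure probability $\delta/2$, to $\lfloor n/\gamma\rfloor$ of the samples. Subtract the known mean of $f$ to obtain $\lambda_1$.
> 2. Add independent $\mathcal N(0,R)$ noise to each of the remaining $m$ samples, obtaining $x_1',\dots,x_m'$.
> 3. Return $\hat\lambda=\lambda_1-\frac1m\sum_{i=1}^m\mathcal I_R^{-1}s_R(x_i'-\lambda_1)$.

**Theorem 3.1** (Global MLE). *There is an absolute constant $C$ with the following property. Let $f$ have covariance $\Sigma$, and let $R=r^2I_d$ with $0<r^2\le\|\Sigma\|$. Let $M\succeq0$ be nonzero and set $T=M^{1/2}\mathcal I_R^{-1}M^{1/2}$. If $0<\delta<1$, $\gamma\ge2$ and*

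$$n\ge C\gamma^4\left(\frac{\|\Sigma\|}{r^2}\right)^2\left(\log\frac4\delta+d_{\rm eff}(T)+\frac{d_{\rm eff}(\Sigma)^2}{d_{\rm eff}(T)}\right),\tag{2}$$

*then with probability at least $1-\delta$, the output of Algorithm 1 satisfies*

$$\|\hat\lambda-\lambda\|_M\le\left(1+\frac3\gamma\right)\left(\sqrt{\frac{\operatorname{Tr}(T)}{n}}+\sqrt{\frac{2\|T\|\log\frac4\delta}{n}}\right).$$

Theorem B.16 of GLP has the same condition (2). It also assumes an upper bound on $\gamma$, and has $4$ in place of our $\sqrt2$. Taking $M=I_d$ and $\gamma=3/\eta$ gives Theorem 1.1, and taking $M=\mathcal I_R$ gives the Mahalanobis bound.

We outline the analysis here and complete it in Appendix A. Take $r=1$, and let $\epsilon=\lambda_1-\lambda$ and $X\sim f_R$. The error has two parts:

- (I) the bias, which comes from the difference between $\mathbb E\,s_R(X-\epsilon)$ and $\mathcal I_R\epsilon$;
- (II) the fluctuation of the empirical score around its mean.

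Part (I) is of order $\|\epsilon\|^2$, by Cauchy–Schwarz and an exact Gaussian integral.

For (II), the score is a conditional expectation of a standard Gaussian, so Jensen's inequality makes it subgaussian. The resulting variance proxy is $I_d$, whereas we want $\mathcal I_R$, and the two can differ by a factor of order $\|\Sigma\|$. Hölder's inequality interpolates between this crude bound and the exact variance. For the MGF at a point $h$, the lost factor is then raised to the power $\|h\|+\|\epsilon\|$. Only small $h$ and $\epsilon$ will matter, so the loss is close to $1$.

**Getting an initial estimate.** Step 1 uses a subgaussian mean estimator.

**Fact 3.2** (Hopkins, 2020; Cherapanamjeri, Flammarion and Bartlett, 2019). *There is an absolute constant $C_1\ge1$ such that, for $0<\delta'\le1/2$ and $k\ge C_1\log(1/\delta')$, some estimator has the following guarantee. Given $k$ independent samples from any distribution on $\mathbb R^d$ with covariance $\Sigma$, it estimates the mean with squared Euclidean error at most $C_1(\operatorname{Tr}\Sigma+\|\Sigma\|\log(1/\delta'))/k$, with probability at least $1-\delta'$.*

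**Comparison to prior work.** GLP control (II) through a lower bound on the Jacobian of the score, a correlation inequality, and several case analyses comparing the density at nearby points. These yield moment bounds of every order, which are combined with a separate estimate of the shifted covariance. None of these steps is needed here.

## 4 Norm concentration for locally subgaussian vectors

The Gaussian tail bound (1) requires control of the MGF only on an ellipsoid.

**Lemma 4.1.** *Let $T\succeq0$ have $\|T\|=1$, let $L>0$, and put $\rho=\sqrt{\operatorname{Tr}T}+\sqrt{2L}$. Suppose a random vector $S$ satisfies*

$$\mathbb E\,e^{\langle\theta,S\rangle}\le e^{\|\theta\|_T^2/2}\qquad\text{whenever }\|\theta\|_T\le2\rho .$$

*Then $\mathbb P[\|S\|\ge\rho]\le2e^{-L}$.*

The idea is to average the hypothesis over a Gaussian $\theta$, and then recenter the Gaussian in the direction of $S$.

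*Proof.* Put $D=\operatorname{Tr}T$, $t=\sqrt{2L}$ and $\beta=t/\sqrt D$. Let $\xi\sim\mathcal N(0,\beta I_d)$, and define

$$F(x)=\mathbb E_\xi\left[\mathbf 1_{\|\xi\|_T\le2\rho}\;e^{\langle\xi,x\rangle-\|\xi\|_T^2/2}\right].$$

By the hypothesis and Tonelli's theorem, $\mathbb E F(S)\le1$. By Markov's inequality, it suffices to show that $F(x)\ge e^L/2$ whenever $\|x\|\ge\rho$.

Fix such an $x$, and let $v=tx/\|x\|$. Substituting $v+\xi$ for $\xi$ in the Gaussian integral gives

$$F(x)=\mathbb E_\xi\left[\mathbf 1_{\|v+\xi\|_T\le2\rho}\exp\left(\langle v+\xi,x\rangle-\frac{\|v+\xi\|_T^2}2-\frac{\langle v,\xi\rangle}{\beta}-\frac{\|v\|^2}{2\beta}\right)\right].\tag{3}$$

Since $\mathbb E\|\xi\|_T^2=t\sqrt D$, the event $A=\{\|\xi\|_T^2\le2t\sqrt D\}$ has probability at least $1/2$. On $A$ the indicator equals $1$, because $\|v\|_T\le t\le\rho$ and $2t\sqrt D\le\rho^2$.

By symmetry, $\mathbb E[\xi\mid A]=0$. Also $\mathbb E[\|\xi\|_T^2\mid A]\le t\sqrt D$, since conditioning a variable to lie below a threshold cannot raise its mean. Restricting (3) to $A$ and applying Jensen's inequality,

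$$F(x)\ge\frac12\exp\left(t\rho-\frac{t^2+t\sqrt D}{2}-\frac{t\sqrt D}{2}\right)=\frac12e^{t^2/2}=\frac12e^L.\qquad\blacksquare$$

## 5 Conclusion and Future Work

The high-dimensional theorem of GLP follows from Tweedie's formula, Hölder's inequality and Gaussian averaging, with the Gaussian constant in both error terms. Their subgamma norm inequality is not needed, although the argument of Section 4 also proves it (Appendix B). We have not treated their separate one-dimensional theorem, which uses the interquartile range in place of the variance. It would be interesting to know whether further Newton steps, which should reduce the bias, can weaken the quadratic dependence on $\|\Sigma\|/r^2$ in (2).

## Appendix A. Complete analysis of high-dimensional location estimation

### A.1 Definitions

Theorem 3.1 and the guarantee in Fact 3.2 are unaffected by a change of units, so assume $r=1$. Write $s=s_R$, $\mathcal I=\mathcal I_R$ and $\kappa=\|\Sigma\|\ge1$.

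Let $X=Y+Z$, where $Y\sim f$ and $Z\sim\mathcal N(0,I_d)$ are independent, and let $\phi$ be the density of $Z$. Differentiating $f_R(x)=\mathbb E\,\phi(x-Y)$ and using $\nabla\phi(z)=-z\phi(z)$ gives Tweedie's formula

$$s(X)=-\mathbb E[Z\mid X].\tag{4}$$

In particular, $s(X)$ has mean zero and, by Jensen's inequality, finite exponential moments.

The density of $Z-\epsilon$ is $\phi(z+\epsilon)$. Hence, for any function $g$ for which the expectations exist,

$$\mathbb E\,g(X-\epsilon)=\mathbb E[e^a g(X)],\qquad a=-\langle\epsilon,Z\rangle-\|\epsilon\|^2/2.\tag{5}$$

### A.2 Properties of the smoothed score

**Lemma A.1.** *Let $h,\epsilon\in\mathbb R^d$, and put $\mu=\mathbb E\,s(X-\epsilon)$.*

1. *$\|h\|^2\le2\kappa\|h\|_{\mathcal I}^2$. In particular, $\mathcal I$ is invertible.*
2. *If $\|\epsilon\|\le1$, then $|\langle h,\mu-\mathcal I\epsilon\rangle|\le\|\epsilon\|^2\|h\|_{\mathcal I}$.*
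3. *If $b:=\|h\|+\|\epsilon\|\le1$, then*
$$\mathbb E\,e^{\langle h,\,s(X-\epsilon)-\mu\rangle}\le\exp\left(\tfrac12(50\kappa)^b\,\|h\|_{\mathcal I}^2\right).$$

*Proof.* Assume $h\ne0$, and put $u=\langle h,s(X)\rangle$ and $w=-\langle\epsilon,Z\rangle$. Then $\mathbb Eu=0$ and $\mathbb Eu^2=\|h\|_{\mathcal I}^2$. By (5), $\mathbb E[e^au]=\langle h,\mu\rangle$.

**Part 1.** This is the Cramér–Rao inequality. By (4),

$$\mathbb E[u\langle h,X-\mathbb EX\rangle]=-\mathbb E[\langle h,Z\rangle\langle h,X-\mathbb EX\rangle]=-\|h\|^2.$$

Since $X$ has covariance $\Sigma+I_d\preceq2\kappa I_d$, Cauchy–Schwarz gives $\|h\|^4\le2\kappa\|h\|^2\|h\|_{\mathcal I}^2$.

**Part 2.** By (4), $\mathbb E[uw]=\langle h,\mathcal I\epsilon\rangle$, so

$$\langle h,\mu-\mathcal I\epsilon\rangle=\mathbb E[u(e^a-1-w)].$$

Put $\tau=\|\epsilon\|^2\le1$, so that $w\sim\mathcal N(0,\tau)$ and $a=w-\tau/2$. Then $\mathbb E(e^a-1)^2=e^\tau-1$ and $\mathbb E[(e^a-1)w]=\mathbb Ew^2=\tau$. Hence

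$$\mathbb E(e^a-1-w)^2=e^\tau-1-\tau\le\tau^2,$$

and Cauchy–Schwarz gives the claim.

**Part 3.** By (5) and the inequality $e^u\le1+u+\frac12u^2e^{|u|}$,

$$\mathbb E\,e^{\langle h,s(X-\epsilon)\rangle}=\mathbb E[e^ae^u]\le1+\langle h,\mu\rangle+\tfrac12\mathbb E[u^2e^{a+|u|}].\tag{6}$$

Let $U=|u|/\|h\|$, and write $w=\|\epsilon\|W$ with $W\sim\mathcal N(0,1)$. By (4) and Jensen's inequality,

$$\mathbb Ee^{2U}\le\mathbb Ee^{2|\langle h,Z\rangle|/\|h\|}\le2e^2.$$

We have $a+|u|\le b\max(U,W)$ and $U^2\le e^U$. Together with Part 1, these give the crude bound

$$\mathbb E\big[u^2e^{(a+|u|)/b}\big]\le\|h\|^2\,\mathbb E\big[e^{2U}+e^{2W}\big]\le3e^2\|h\|^2\le50\kappa\,\mathbb Eu^2.$$

Hölder's inequality raises the factor $50\kappa$ to the power $b$:

$$\mathbb E\big[u^2e^{a+|u|}\big]\le(\mathbb Eu^2)^{1-b}\Big(\mathbb E\big[u^2e^{(a+|u|)/b}\big]\Big)^b\le(50\kappa)^b\,\mathbb Eu^2.$$

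Substitute this into (6) and use $1+y\le e^y$. $\blacksquare$

### A.3 Global MLE

*Proof of Theorem 3.1.* Scale $M$ so that $\|T\|=1$. Put

$$L=\log\frac4\delta,\qquad D=\operatorname{Tr}T,\qquad \rho=\sqrt D+\sqrt{2L},\qquad N=L+D+\frac{d_{\rm eff}(\Sigma)^2}{D}.$$

We must show that $\|\hat\lambda-\lambda\|_M\le(1+3/\gamma)\rho/\sqrt n$. Take $C=\max(4C_1^2,\,3\cdot128^2)$. Condition (2) says that $\sqrt{N/n}\le1/(\sqrt C\gamma^2\kappa)$. Since $\rho^2\le3N$,

$$\frac\rho{\sqrt n}\le\frac1{128\gamma^2\kappa}.\tag{7}$$

**The initial estimate.** Let $\epsilon=\lambda_1-\lambda$. Step 1 uses at least $n/(2\gamma)\ge C_1L$ samples. By Cauchy–Schwarz,

$$d_{\rm eff}(\Sigma)+L\le\sqrt{d_{\rm eff}(\Sigma)^2/D+L}\,\sqrt{D+L}\le\sqrt N\rho.$$

So Fact 3.2 gives, with probability at least $1-\delta/2$,

$$\|\epsilon\|^2\le\frac{2C_1\gamma\kappa\sqrt N\rho}{n}\le\frac{\rho}{\gamma\sqrt n}.\tag{8}$$

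Condition on any outcome of Step 1 satisfying (8). By (7) and $\gamma\ge2$, we have $\|\epsilon\|\le1/(16\gamma\sqrt\kappa)$.

The points $X_i=x_i'-\lambda$ are $m\ge(1-1/\gamma)n\ge n/2$ independent copies of $X$. With $\mu=\mathbb E\,s(X-\epsilon)$ and $\bar s=\frac1m\sum_i s(X_i-\epsilon)$,

$$\lambda-\hat\lambda=\mathcal I^{-1}(\mu-\mathcal I\epsilon)+\mathcal I^{-1}(\bar s-\mu).\tag{9}$$

**(I) Bias.** For a unit vector $\theta$, the vector $h=\mathcal I^{-1}M^{1/2}\theta$ has $\|h\|_{\mathcal I}=\|\theta\|_T\le1$. Apply Lemma A.1(2), take the supremum over $\theta$, and use (8):

$$\|\mathcal I^{-1}(\mu-\mathcal I\epsilon)\|_M\le\|\epsilon\|^2\le\frac{\rho}{\gamma\sqrt n}.\tag{10}$$

**(II) Fluctuation.** We apply Lemma 4.1 to

$$S=\sqrt{\frac m{1+1/\gamma}}\;M^{1/2}\mathcal I^{-1}(\bar s-\mu).$$

Given $\theta$ with $\|\theta\|_T\le2\rho$, put $h=\mathcal I^{-1}M^{1/2}\theta/\sqrt{(1+1/\gamma)m}$. Then

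$$\langle\theta,S\rangle=\sum_{i=1}^m\langle h,s(X_i-\epsilon)-\mu\rangle,\qquad\|h\|_{\mathcal I}^2=\frac{\|\theta\|_T^2}{(1+1/\gamma)m}.$$

Lemma A.1(1) and (7) give $\|h\|\le4\sqrt\kappa\,\rho/\sqrt n\le1/(16\gamma\sqrt\kappa)$. Thus $b=\|h\|+\|\epsilon\|\le1/(8\gamma\sqrt\kappa)$. Since $\log(50\kappa)\le4\sqrt\kappa$ for $\kappa\ge1$,

$$(50\kappa)^b\le e^{1/(2\gamma)}\le1+1/\gamma.$$

By independence and Lemma A.1(3), $\mathbb Ee^{\langle\theta,S\rangle}\le e^{\|\theta\|_T^2/2}$. Lemma 4.1 now shows that $\|S\|\le\rho$ except with probability $2e^{-L}=\delta/2$. In that case,

$$\|\mathcal I^{-1}(\bar s-\mu)\|_M\le\sqrt{\frac{1+1/\gamma}{1-1/\gamma}}\;\frac\rho{\sqrt n}\le\left(1+\frac2\gamma\right)\frac\rho{\sqrt n}.\tag{11}$$

Combining (9), (10) and (11) proves the bound, with total failure probability at most $\delta$. $\blacksquare$

## Appendix B. Norm concentration for subgamma vectors

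This appendix is not used above. It recovers the tail bound in Theorem 5.1 of GLP, with the same constants, by changing the parameters in Section 4.

**Proposition B.1.** *Let $T\succeq0$ and $B$ be nonzero matrices, and suppose $\mathbb Ee^{\langle\theta,S\rangle}\le e^{\|\theta\|_T^2/2}$ whenever $\|B\theta\|\le1$. Then for every $y>0$,*

$$\mathbb P\big[\|S\|\ge\sqrt{\operatorname{Tr}T}+y\big]\le2\exp\left(-\frac1{16}\min\left(\frac{y^2}{\|T\|},\frac y{\|B\|},\frac{2y\sqrt{\operatorname{Tr}T}+y^2}{\|B\|_F^2}\right)\right).$$

*Proof.* Put $\rho=\sqrt{\operatorname{Tr}T}+y$ and $\Delta=\rho^2-\operatorname{Tr}T\ge y\rho$, and let

$$\beta=\min\left(\frac y{2\rho\|T\|},\frac1{4\rho\|B\|},\frac1{4\|B\|_F^2}\right).$$

Define $F$ as in Section 4, with $\xi\sim\mathcal N(0,\beta I_d)$ and the indicator of $\|B\xi\|\le1$. Again $\mathbb EF(S)\le1$.

For $\|x\|\ge\rho$, shift by $v=\beta\rho x/\|x\|$ as in (3). The event $A=\{\|B\xi\|^2\le2\beta\|B\|_F^2\}$ has probability at least $1/2$, and on it $\|B(v+\xi)\|\le\frac14+\frac1{\sqrt2}<1$.

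Work in an orthonormal eigenbasis of $B^\top B$. The event $A$ is invariant under changing the sign of any coordinate. With the other coordinates fixed, it imposes at most an upper bound on $\xi_j^2$. Hence $\mathbb E[\xi\mid A]=0$ and $\mathbb E[\xi\xi^\top\mid A]\preceq\beta I_d$. Jensen's inequality gives

$$\log(2F(x))\ge\beta\rho^2-\frac{\beta^2\rho^2\|T\|+\beta\operatorname{Tr}T}2-\frac{\beta\rho^2}2=\frac\beta2\big(\Delta-\beta\rho^2\|T\|\big)\ge\frac{\beta\Delta}4 .$$

By Markov's inequality, $\mathbb P[\|S\|\ge\rho]\le2e^{-\beta\Delta/4}$. Substituting $\beta$ and using $\Delta\ge y\rho$ gives the stated bound. $\blacksquare$
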